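\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\mE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Heavy Higgs Limit]{The Heavy Higgs Limit of the Abelian Higgs Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian Higgs model, self-interacting Proca field, effective field theory, relative energy, critical current, vortex strings}
\subjclass[2020]{35Q56, 35L70, 35B25, 35B35, 81T13}

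\begin{abstract}
We study the abelian Higgs equations in $3+1$ dimensions when the Higgs mass is $\sqrt2/\ep$ times the vector mass and $\ep$ tends to zero. For strong fields the formal limit is a quasilinear system for a vector field $A$, the self-interacting Proca equation, which is hyperbolic when $A\cdot A<1/3$. We prove that this effective equation describes the full dynamics for as long as its solution is smooth and hyperbolic. The initial data are restricted only in the energy norm. If their energy relative to the effective solution is below $c\ep^3$, which is the order of the energy of the smallest vortex ring, then the relative energy stays bounded by a constant times the sum of its initial value and $\ep^4$. For small solutions of the effective equation the bound holds for all time. We also show that the threshold $1/3$, the size $\ep^3$ of the admissible perturbations and the error $\ep^4$ cannot be improved.
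\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Problems and motivations}

\subsubsection{The abelian Higgs model}\

The abelian Higgs model is the relativistic form of the Ginzburg--Landau theory, and it is the simplest theory in which a gauge field acquires a mass. Its unknowns are a complex function $\psi$ and a real one-form $\mA$ on $\R\times\Sigma$, where $\Sigma$ is $\R^3$ or the torus $\T^3=\R^3/(2\pi\mathbb Z)^3$. They satisfy
\begin{equation}\label{AH}
\left\{\begin{aligned}
&\ep^2D^\mu D_\mu\psi=(|\psi|^2-1)\psi,\\
&\p^\mu\mF_{\mu\nu}=-\la i\psi,\ep D_\nu\psi\ra,
\end{aligned}\right.
\qquad D=\p-\frac i\ep\mA,\quad \mF=d\mA .
\end{equation}
Indices are raised with the metric $m=\mathrm{diag}(-1,1,1,1)$, and $\la z,z'\ra=\mathrm{Re}(\bar zz')$. In these units the vector field has mass $1$, the Higgs field has mass $\sqrt2/\ep$, and $1/\ep$ is the Ginzburg--Landau parameter. A field $\mF$ of order one has the size of the superheating field of a superconductor.

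Where $\psi\ne0$ we may write $\psi=fe^{i\chi}$ and $A=\mA-\ep\,d\chi$. Then \eqref{AH} becomes
\begin{equation}\label{unitary}
\ep^2\Box f=(f^2+A\cdot A-1)f,\qquad \p^\mu F_{\mu\nu}=f^2A_\nu,\qquad F=dA,
\end{equation}
where $\Box=\p^\mu\p_\mu$ and $A\cdot A=A^\mu A_\mu$. These variables break down on the zero set of $\psi$, which carries the vortex strings.

\subsubsection{The limit of a heavy Higgs field}\

In effective field theory the heavy field is eliminated by dropping $\ep^2\Box f$ from \eqref{unitary}. This gives $f^2=1-A\cdot A$ and the \emph{self-interacting Proca equation}
\begin{equation}\label{P}
\p^\mu F_{\mu\nu}=(1-A\cdot A)A_\nu,\qquad F=dA .
\end{equation}
Although \eqref{P} looks semilinear, its divergence is the quasilinear equation
\begin{equation}\label{G}
G^{\mu\nu}\p_\mu A_\nu=0,\qquad G^{\mu\nu}=(1-A\cdot A)m^{\mu\nu}-2A^\mu A^\nu .
\end{equation}
The form $G$ is Lorentzian for $A\cdot A<1/3$ and degenerates at $A\cdot A=1/3$. Smooth solutions of \eqref{P} can reach this value in finite time, as was pointed out in \cite{CHWB,MZ,CR1}; see also \cite{BBCL}. The system \eqref{AH} has no such defect. It has been used as the complete theory behind \eqref{P} \cite{AM}, and the two evolutions have been compared numerically \cite{CR2}. Simulations of dark photon fields show that in \eqref{AH} strings form when the field approaches the superheating strength \cite{Ea,EH}. This leads to the following question.

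\begin{Ques}\label{Q}
Does \eqref{P} describe the solutions of \eqref{AH} as $\ep\to0$ for as long as it stays hyperbolic? If so, for which initial data, and can the approximation hold for all time?
\end{Ques}

For static fields the answer is well understood. The limit was derived formally by Chapman \cite{Ch}. It was justified by Bonnet, Chapman and Monneau \cite{BCM} in two dimensions, and by Pan \cite{Pa} for a boundary value problem in three dimensions. Both proofs use the convexity of the energy density on the set $f^2-|A|^2>1/3$.

For the Cauchy problem, the rigorous study of such effective equations was taken up by Reall and Warnick \cite{RW}. They treat \eqref{AH} without the gauge field, on bounded time intervals and in the regime of weak fields, which corresponds to $A=O(\ep)$ here. They obtain approximations to all orders for data whose derivatives obey uniform bounds, and an averaged result for a wider class of smooth data. K\'ad\'ar \cite{Ka} proved a global result for small solutions of a model with two scalar fields. Salvi \cite{S1,S2} derived relativistic fluid equations from Klein--Gordon and Klein--Gordon--Maxwell equations by a modulated energy. That method uses a timelike limiting current, whereas the critical value $1/3$ is reached by spacelike currents.

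We are not aware of an earlier proof that \eqref{AH} converges to \eqref{P}. In this paper we answer Question \ref{Q}, with no restriction on the causal type of $A$ and with no bound on the higher derivatives of the data of \eqref{AH}.

\subsection{Mathematical challenges of the limit}

\subsubsection{Vortex strings}\

A spacelike current does work on a vortex string. A ring of radius $L\ep$ costs an energy of order $\ep^3L\log L$ and can gain an energy of order $\ep^3L^2$ from the current. So the conserved energy, taken relative to a solution of \eqref{P}, is not positive, and the solution is at best metastable. The usual modulated energy argument \cite{Br,LZ} therefore cannot work for all data of small energy. We have to show that the solution stays trapped behind a barrier of height $\ep^3$.

\subsubsection{Lack of pointwise control}\

In three dimensions the energy does not keep $\psi$ away from zero, so \eqref{unitary} is not available. In gauge invariant variables the work done by the current is of order $1/\ep$ times the relative energy. We remove this loss by writing the vorticity as the differential of a one-form that is quadratic in the perturbation. This is done in a gauge determined by a covariant average of $\psi$ at the scale $\ep$.

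\subsubsection{The choice of a time direction}\

If $A$ has both a time component and a large space component, the energy associated with $\p_t$ may fail to be convex even though $A\cdot A<1/3$. The field $A$ itself cannot serve as a time direction. On $\T^3$ the Gauss law forces $A_0$ to vanish somewhere at each time, and on $\R^3$ the field tends to zero at infinity. We use instead the normal to the time slices with respect to $G$.

\subsection{Outlines}\

Section 2 fixes the notation and lists the results that we quote. Section 3 gives the existence theory for \eqref{P}.

In Section 4 we define a gauge invariant relative energy $\mE(t)$. It controls the squared $L^2$ norms of $|\psi|^2-(1-A\cdot A)$ and of $\mF-F$. We derive its balance law and introduce the gauge.

Section 5 contains the main results. Theorem \ref{ThmA} states that, on any compact time interval on which $A$ is smooth and $A\cdot A<1/3$,
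$$
\mE(0)\le c\,\ep^3\quad\Longrightarrow\quad \mE(t)\le C\big(\mE(0)+\ep^4\big).
$$
Theorem \ref{ThmB} gives this estimate for all $t\ge0$ when $A$ is a small solution on $\R^3$, the smallness being independent of $\ep$.

In Section 6 we prove that these results are optimal. The error $\ep^4$ is attained (Proposition \ref{rate}). The estimate fails for perturbations of energy $\Gamma\ep^3$ with a suitable fixed $\Gamma$, and it fails for arbitrarily small $\Gamma$ when the current exceeds the critical value (Theorem \ref{ThmC}).

We use several known techniques. The relative energy method is due to Dafermos \cite{Da}, and the division by the limiting amplitude to Lassoued and Mironescu \cite{LM}. For multipliers adapted to the acoustic cone see Christodoulou \cite{Chr}. The completion of the square in \eqref{density} is a Lorentzian form of the convexity computation in \cite{BCM} and \cite[Section 4.1]{Pa}. Regularizing the order parameter at the scale of the vortex core is a familiar device in Ginzburg--Landau theory \cite{AB,Ge,Ma}. The foliation in Lemma \ref{escape} is modelled on Coleman's expanding bubble \cite{Co}.

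\section{Preliminaries}

\subsection{Notation and solutions}\

We write $t=x^0$. Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. A dot denotes the Minkowski product, and $|\cdot|$ the Euclidean norm of the components; for a two-form, $|B|^2=\sum_{\mu<\nu}B_{\mu\nu}^2$. The symbol $\p$ denotes the space-time gradient. All norms, such as $\|\cdot\|_p=\|\cdot\|_{L^p(\Sigma)}$, are taken at a fixed time, and $H^\infty=\bigcap_sH^s(\Sigma)$. Throughout, $0<\ep\le1$.

System \eqref{AH} is invariant under the gauge transformations
$$(\psi,\mA)\mapsto(e^{i\chi}\psi,\ \mA+\ep\,d\chi),$$
where only $e^{i\chi}$ needs to be single valued.

\begin{Def}
A \emph{regular solution} of \eqref{P} on a time interval $I$ is a solution $A\in C^\infty(I;H^\infty)$ with $A\cdot A<1$. It is \emph{subcritical} if $A\cdot A<1/3$. For a regular solution we set
\begin{equation}\label{frJ}
\rho=1-A\cdot A,\qquad f=\sqrt\rho,\qquad J=\rho A,\qquad r=\ep^2f\,\Box f .
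\end{equation}
\end{Def}

From now on $f$ always has this meaning. By \eqref{P} we have $\p^\mu J_\mu=0$.

\subsection{The acoustic metric}\

Since $G^{00}=-\rho-2(A^0)^2<0$, we can define a vector $X=(1,\vec X)$ and, for each covector $P$, a covector $\hat P$ by
\begin{equation}\label{X}
X^\nu=G^{0\nu}/G^{00},\qquad \hat P=P-P(X)\,dt .
\end{equation}
Then $\hat P(X)=0$. The vector $X$ is a smooth function of $A$, and $X=\p_t+O(|A|^2)$.

\begin{Lem}\label{acoustic}
If $A\cdot A<1/3$, then $G$ is positive definite on $\{P:P(X)=0\}$, and $|\vec X|<1$.
\end{Lem}

\begin{proof}
We have $\det(G^{\mu\nu})=-\rho^3(1-3A\cdot A)\neq0$. The set $\{A\cdot A<1/3\}$ is star-shaped about $0$, so $G$ has the same signature as $m$ on this set. The condition $P(X)=0$ says that $P$ is $G$-orthogonal to the negative covector $dt$. This gives the first claim. Since $\rho\,P\cdot P\ge G(P,P)$, every nonzero covector annihilating $X$ is spacelike for $m$. Hence $X$ is timelike.
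\end{proof}

\subsection{Quoted results}\

\begin{itemize}
\item[(E1)] Smooth Cauchy data for \eqref{AH} that satisfy the Gauss law (the equation with $\nu=0$) give a global smooth solution, unique up to gauge. This is the theorem of Eardley and Moncrief \cite{EM}. Its estimates are local in backward light cones; see also \cite{Ta}. Likewise, smooth data for $\Box u=(|u|^2-1)u$ in $\R^{1+3}$ give a global smooth solution \cite{Jo}.

\item[(E2)] Let $\mathsf M^\mu(U)$ be symmetric matrices and $\mathsf L(U)$ a vector, all smooth on an open set $\mathcal O\ni0$, with $\mathsf M^0>0$ and $\mathsf L(0)=0$. For $H^\infty$ data with values in $\mathcal O$, the system $\mathsf M^\mu(U)\p_\mu U=\mathsf L(U)$ has a unique maximal solution in $C^\infty([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|U\|_{W^{1,\infty}}$ is unbounded or $U$ leaves every compact subset of $\mathcal O$. See \cite{Kt} and \cite[Chapter 2]{Mj}.

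\item[(E3)] If $\Box u-u=0$ in $\R^{1+3}$ and $t\ge0$, then
$$
\|u(t)\|_{W^{1,\infty}}+\|\p_tu(t)\|_\infty\le C(1+t)^{-3/2}\big(\|u(0)\|_{W^{5,1}}+\|\p_tu(0)\|_{W^{4,1}}\big).
$$
See \cite[Section 2.5]{NS}.
\end{itemize}

\section{The Limiting System: Existence and Decay}

Write $U=(A,F)$. We call $U(0)\in H^\infty$ \emph{admissible} if at $t=0$
\begin{equation}\label{constraints}
A\cdot A<\tfrac13,\qquad F_{jk}=\p_jA_k-\p_kA_j,\qquad \p^kF_{k0}=(1-A\cdot A)A_0 .
\end{equation}
Small admissible data are obtained by choosing $A_k$ and $F_{0k}$ freely and solving the last equation for $A_0$.

\begin{Prop}\label{local}
Admissible data determine a unique maximal subcritical regular solution of \eqref{P} on an interval $[0,T^*)$. If $T^*<\infty$, then $\|U\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$, or the supremum of $A\cdot A$ over $[0,T^*)\times\Sigma$ equals $1/3$.
\end{Prop}

\begin{Prop}\label{decay}
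Let $\Sigma=\R^3$. There exist $\delta_0,C>0$ such that, if the data are admissible and
\begin{equation}\label{small}
\delta:=\|U(0)\|_{H^9}+\|U(0)\|_{W^{8,1}}\le\delta_0,
\end{equation}
then $T^*=\infty$ and
\begin{equation}\label{decayest}
\begin{aligned}
\|A\|_\infty+\|\p A\|_\infty&\le C\delta(1+t)^{-3/2},\\
\|r\|_2+\|\p r\|_2&\le C\delta^2\ep^2(1+t)^{-3/2}.
\end{aligned}
\end{equation}
\end{Prop}

Both propositions follow from standard methods once \eqref{P} has been symmetrized. The proofs are in Appendix \ref{AppB}.

\section{The Relative Energy: Basic Properties}

In this section $A$ is a regular solution of \eqref{P} and $(\psi,\mA)$ is a smooth solution of \eqref{AH} on the same time interval.

\subsection{Definition and equations}\

Set
\begin{equation}\label{relvar}
\begin{gathered}
w=\psi/f,\qquad b=\mA-A,\qquad \nabla=\ep\p-ib,\\
B=db=\mF-F,\qquad \eta=|w|^2-1,\qquad j=\la iw,\nabla w\ra .
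\end{gathered}
\end{equation}
A gauge transformation acts by $(w,b)\mapsto(e^{i\chi}w,b+\ep\,d\chi)$. We shall use the rules
\begin{equation}\label{rules}
\ep\,\p\la u,v\ra=\la\nabla u,v\ra+\la u,\nabla v\ra,\qquad
[\nabla_\mu,\nabla_\nu]=-i\ep B_{\mu\nu},
\end{equation}
and the diamagnetic inequality $\ep\big|\p|u|\big|\le|\nabla u|$.

\begin{Def}
The \emph{relative energy} of $(\psi,\mA)$ with respect to $A$ is
\begin{equation}\label{E}
\mE(t)=\int_\Sigma\Big\{\rho|\nabla w|^2+\frac12\big(|\psi|^2-\rho\big)^2+|\mF-F|^2\Big\}dx .
\end{equation}
\end{Def}

It is gauge invariant. Since $|\psi|^2-\rho=\rho\eta$, it is comparable to $y^2$, where
\begin{equation}\label{y}
y(t)^2=\|\nabla w\|_2^2+\|\eta\|_2^2+\|B\|_2^2 .
\end{equation}
The constants of comparison depend only on upper and lower bounds for $\rho$.

\begin{Lem}
System \eqref{AH} is equivalent to
\begin{equation}\label{rel}
\left\{\begin{aligned}
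&\nabla^\mu(\rho\nabla_\mu w)-2iJ^\mu\nabla_\mu w=(\rho^2\eta-r)w,\\
&\p^\mu B_{\mu\nu}=\eta J_\nu-\rho j_\nu .
\end{aligned}\right.
\end{equation}
\end{Lem}

\begin{proof}
We have $\ep D=\nabla-iA$. Using $\p^\mu J_\mu=0$ we find
$$
f\,\ep^2D^\mu D_\mu(fw)=\nabla^\mu(\rho\nabla_\mu w)+rw-2iJ^\mu\nabla_\mu w-\rho(A\cdot A)w .
$$
On the other hand, $f(|\psi|^2-1)\psi=\rho^2\eta w-\rho(A\cdot A)w$. This gives the first equation. For the second, subtract \eqref{P} from the second equation of \eqref{AH} and use $\la i\psi,\ep D\psi\ra=\rho j-|w|^2J$.
\end{proof}

\subsection{The balance law}\

Define
$$
\begin{aligned}
\Lambda&=\tfrac12\rho\la\nabla^\alpha w,\nabla_\alpha w\ra+\tfrac14\rho^2\eta^2-\tfrac12r\eta+\tfrac14B^{\alpha\beta}B_{\alpha\beta},\\
\Theta^\mu{}_\nu&=\rho\la\nabla^\mu w,\nabla_\nu w\ra+B^{\mu\alpha}B_{\nu\alpha}-\delta^\mu_\nu\Lambda .
\end{aligned}
$$
The \emph{vorticity} is the two-form $\omega=d(j+b)$. By \eqref{rules},
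\begin{equation}\label{omega}
\omega_{\mu\nu}=\frac2\ep\la i\nabla_\mu w,\nabla_\nu w\ra-\eta B_{\mu\nu}.
\end{equation}

\begin{Lem}\label{balance}
We have $\p_\mu\Theta^\mu{}_\nu=J^\mu\omega_{\mu\nu}-Z_\nu$, where
$$
Z_\nu=\tfrac12\big(\la\nabla^\alpha w,\nabla_\alpha w\ra+\rho\eta^2\big)\p_\nu\rho-\tfrac12\eta\,\p_\nu r .
$$
\end{Lem}

\begin{proof}
By \eqref{rules} and the first equation of \eqref{rel},
$$
\begin{aligned}
\p_\mu\big(\rho\la\nabla^\mu w,\nabla_\nu w\ra\big)
=\ &\frac2\ep J^\mu\la i\nabla_\mu w,\nabla_\nu w\ra+\frac12(\rho^2\eta-r)\p_\nu\eta\\
&+\frac\rho2\,\p_\nu\la\nabla^\alpha w,\nabla_\alpha w\ra-\rho j^\mu B_{\mu\nu}.
\end{aligned}
$$
By $dB=0$ and the second equation of \eqref{rel},
$$
\p_\mu(B^{\mu\alpha}B_{\nu\alpha})-\tfrac14\p_\nu(B^{\alpha\beta}B_{\alpha\beta})
=(\p_\mu B^{\mu\alpha})B_{\nu\alpha}=(\rho j^\mu-\eta J^\mu)B_{\mu\nu}.
$$
Add the two identities and subtract $\p_\nu$ of the first three terms of $\Lambda$.
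\end{proof}

The factor $1/\ep$ in \eqref{omega} prevents a direct estimate that is uniform in $\ep$. For fixed $\ep$ we get the following.

\begin{Lem}\label{cont}
If $\mE(0)<\infty$, then $\mE(t)$ is finite and continuous for $t\ge0$.
\end{Lem}

\begin{proof}
Let $e_*$ be half the integrand in \eqref{E}, and let $q^k=-\Theta^k{}_0$. Then $-\Theta^0{}_0=e_*-r\eta/2$ and $|q|\le e_*$. Moreover
$$|r\,\p_t\eta|\le2\ep^{-1}|r|(1+|\eta|)|\nabla w| .$$
So on each compact time interval Lemma \ref{balance} with $\nu=0$ gives
$$
|\p_te_*+\p_kq^k|\le C_\ep(e_*+r^2).
$$
Integration over backward light cones and Gronwall's inequality show that $\mE$ is locally bounded. Then $q$ and $e_*+r^2$ are integrable in space-time over bounded time intervals. Integrating against spatial cut-off functions that tend to $1$, we see that $\mE$ is absolutely continuous.
\end{proof}

\subsection{A gauge adapted to the barrier}\

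\begin{Lem}\label{gauge}
There are absolute constants $c_0,C>0$ with the following property. Let $(w,b)$ be smooth on $[0,t_1]\times\Sigma$, with $y(t)\le c_0\ep^{3/2}$ for all $t\in[0,t_1]$. Then after a smooth gauge transformation we have, for all these $t$,
\begin{equation}\label{gaugeest}
\|b\|_2\le Cy,\qquad \|w-1\|_4^2\le C\ep^{-3/2}y^2 .
\end{equation}
\end{Lem}

The first bound includes the time component of $b$. The lemma uses no equation and allows $w$ to vanish. It is proved in Appendix \ref{AppA}.

\begin{Lem}\label{primitive}
In the gauge of Lemma \ref{gauge}, let $P=\mathrm{Im}\,\nabla w$. There is a smooth one-form $p$ on $[0,t_1]\times\Sigma$ such that
\begin{equation}\label{p}
\omega=dp,\qquad p=\eta P+\sigma,\qquad \|\sigma\|_1\le C\ep^{-3/2}y^3 .
\end{equation}
\end{Lem}

\begin{proof}
Write $w=1+v$ and $v=g+i\varphi$. Then $\eta=2g+|v|^2$ and
$$
j+b=\ep\,d(\varphi-g\varphi)+p,\qquad p:=2\ep g\,d\varphi-\eta b .
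$$
Hence $\omega=dp$. Since $P=\ep\,d\varphi-(1+g)b$, we have
$$
p=2gP+(g^2-\varphi^2)b=\eta P-|v|^2P+(g^2-\varphi^2)b .
$$
So $\|\sigma\|_1\le\|v\|_4^2(\|P\|_2+\|b\|_2)$, and we apply \eqref{gaugeest}.
\end{proof}

\section{Convergence}

\subsection{The stability estimate}\

\begin{Prop}\label{stab}
For every $K\geq1$ there exist $c,C>0$, depending only on $K$, with the following property. Let $I$ be $[0,T]$ or $[0,\infty)$. Let $A$ be a regular solution of \eqref{P} on $I$ such that
\begin{equation}\label{K}
|A|\le K,\qquad A\cdot A\le\frac13-\frac1K,\qquad \int_I\|\p A\|_\infty\,dt\le K,
\end{equation}
and set
$$
R=\sup_I\|r\|_2+\int_I\|\p r\|_2\,dt .
$$
If a smooth solution of \eqref{AH} satisfies $\mE(0)+R^2\le c\ep^3$, then
\begin{equation}\label{stabest}
\sup_I\mE\le C\big(\mE(0)+R^2\big).
\end{equation}
\end{Prop}

\begin{proof}
All constants below depend only on $K$. Since $2/3\le\rho\le1+K^2$, the quantities $\mE$ and $y^2$ are comparable. Let $c_1>0$ be a small number, fixed in Step 2, and suppose that
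\begin{equation}\label{boot}
\mE\le c_1\ep^3\quad\text{on }[0,t_1].
\end{equation}
For small $c_1$, Lemmas \ref{gauge} and \ref{primitive} apply on $[0,t_1]$, and $\|p\|_1\le Cy^2$.

\emph{Step 1. The corrected tensor.} Since $\omega=dp$ and $\p_\mu J^\mu=0$,
$$
J^\mu\omega_{\mu\nu}=\p_\mu\big(J^\mu p_\nu-\delta^\mu_\nu\,J\cdot p\big)+p\cdot\p_\nu J .
$$
Set $\widetilde\Theta^\mu{}_\nu=\Theta^\mu{}_\nu-J^\mu p_\nu+\delta^\mu_\nu\,J\cdot p$. Lemma \ref{balance} gives
\begin{equation}\label{corrected}
\p_\mu\widetilde\Theta^\mu{}_\nu=p\cdot\p_\nu J-Z_\nu .
\end{equation}
No negative power of $\ep$ remains. More precisely,
\begin{equation}\label{bounds}
\|\widetilde\Theta\|_1\le C(y^2+Ry),\qquad
\|p\cdot\p J\|_1+\|Z\|_1\le C\|\p A\|_\infty y^2+C\|\p r\|_2\,y .
\end{equation}

\emph{Step 2. Coercivity.} Let $e=-\widetilde\Theta^0{}_\nu X^\nu$, with $X$ as in \eqref{X}. Write $\nabla w=Q+iP$ with real covectors $Q$ and $P$. Substituting $P=\hat P+P(X)\,dt$, we find
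$$
\tfrac12P\cdot P-P^0P(X)=\tfrac12P(X)^2+\tfrac12\hat P\cdot\hat P,
$$
and the same identity holds for $Q$. Also
$$
J^0p(X)-J\cdot p=-J\cdot\hat p=-\rho\eta\,A\cdot\hat P-J\cdot\hat\sigma .
$$
Completing the square in $\eta$, we obtain $e=e_0-\frac12r\eta-J\cdot\hat\sigma$, where
\begin{equation}\label{density}
\begin{aligned}
e_0=\ &\frac\rho2\Big(P(X)^2+Q(X)^2+\hat Q\cdot\hat Q\Big)+\frac12G(\hat P,\hat P)
+\frac14\big(\rho\eta-2A\cdot\hat P\big)^2\\
&+\frac12|B|^2+\sum_{k,l}X^kB_{kl}B_{0l}.
\end{aligned}
\end{equation}
The second line is at least $\frac12(1-|\vec X|)|B|^2$. By Lemma \ref{acoustic} and $\rho\,\hat Q\cdot\hat Q\ge G(\hat Q,\hat Q)$, the quadratic form $e_0$ is positive definite in $(P,Q,\eta,B)$. The values of $A$ allowed by \eqref{K} form a compact set, so this holds uniformly. Hence for some $c_2>0$
$$
\int_\Sigma e\,dx\ge 3c_2y^2-CRy-C\ep^{-3/2}y^3 .
$$
We fix $c_1$ so small that, under \eqref{boot}, the last term is at most $c_2y^2$ in absolute value. Then
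\begin{equation}\label{coercive}
c_2y^2-CR^2\le\int_\Sigma e\,dx\le C(y^2+R^2).
\end{equation}

\emph{Step 3. Propagation.} We integrate $\p_\mu(\widetilde\Theta^\mu{}_\nu X^\nu)$ over $[0,t]\times\Sigma$. By \eqref{bounds} there is no contribution from spatial infinity. Since $|\p X|\le C|\p A|$, equations \eqref{corrected} and \eqref{bounds} yield
$$
\int_\Sigma e(t)\,dx\le\int_\Sigma e(0)\,dx+C\int_0^t\Big\{\|\p A\|_\infty(y^2+Ry)+\|\p r\|_2\,y\Big\}ds .
$$
Let $M(t)=\sup_{[0,t]}y$. Using \eqref{K} and \eqref{coercive} we get
$$
M(t)^2\le C\big(y(0)^2+R^2\big)+CRM(t)+C\int_0^t\|\p A\|_\infty M^2\,ds .
$$
We absorb the middle term and apply Gronwall's inequality. This gives
$$\mE\le C_2\big(\mE(0)+R^2\big)\quad\text{on }[0,t_1],$$
with $C_2\ge1$ depending only on $K$. Take $c=c_1/(2C_2)$. Then \eqref{boot} improves to $\mE\le c_1\ep^3/2$. By Lemma \ref{cont}, \eqref{boot} therefore holds on the whole of $I$, and so does \eqref{stabest}.
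\end{proof}

\subsection{Convergence up to the breakdown time}\

\begin{Thm}\label{ThmA}
Let $\Sigma$ be $\R^3$ or $\T^3$, and let $A$ be a subcritical regular solution of \eqref{P} on $[0,T]$. There exist $\ep_0,c,C>0$, depending only on $A$ and $T$, such that the following hold for $0<\ep\le\ep_0$.
\begin{itemize}
\item[(i)] Every smooth solution of \eqref{AH} with $\mE(0)\le c\ep^3$ satisfies
\begin{equation}\label{main}
\sup_{0\le t\le T}\mE(t)\le C\big(\mE(0)+\ep^4\big).
\end{equation}
\item[(ii)] The solution of \eqref{AH} with the Cauchy data
\begin{equation}\label{data}
\psi=f,\qquad \p_t\psi=\p_tf,\qquad \mA=A,\qquad \mF=F\qquad\text{at }t=0
\end{equation}
satisfies, for $0\le t\le T$,
$$
\big\||\psi|^2-(1-A\cdot A)\big\|_2+\|\mF-F\|_2+\big\|\la i\psi,\ep D\psi\ra+J\big\|_{L^1+L^2}\le C\ep^2 .
$$
Moreover, at each such time the set $\{x:|\psi|\le f/2\}$ has measure at most $C\ep^6$.
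\end{itemize}
\end{Thm}

\begin{proof}
Condition \eqref{K} holds for some $K$, and $R\le C\ep^2$. So $R^2/\ep^3\to0$, and (i) follows from Proposition \ref{stab}.

The data \eqref{data} satisfy the Gauss law and give $\mE(0)=0$. The solution exists by (E1), and $y\le C\ep^2$ by (i). The first estimate in (ii) follows, because $\la i\psi,\ep D\psi\ra+J=\rho j-\eta J$ and $|j|\le(1+|\eta|)|\nabla w|$. By the Sobolev and diamagnetic inequalities,
$$\big\||w|-1\big\|_6\le Cy/\ep\le C\ep .$$
This gives the bound on the measure.
\end{proof}

By Proposition \ref{local}, the theorem applies to all admissible data and every $T<T^*$, with no smallness assumption on $A$.

\subsection{Convergence for all time}\

\begin{Thm}\label{ThmB}
Let $\Sigma=\R^3$. There exist absolute constants $\delta_1,c,C>0$ with the following property. Let $A$ be the solution of \eqref{P} with admissible data of size $\delta\le\delta_1$ in the sense of \eqref{small}. Then $A$ is global, and for every $0<\ep\le1$, every smooth solution of \eqref{AH} with $\mE(0)\le c\ep^3$ satisfies
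$$
\sup_{t\ge0}\mE(t)\le C\big(\mE(0)+\delta^4\ep^4\big).
$$
In particular, for the data \eqref{data} the conclusions of Theorem \ref{ThmA} {\rm(ii)} hold for all $t\ge0$.
\end{Thm}

\begin{proof}
By Proposition \ref{decay}, if $\delta_1$ is small then \eqref{K} holds on $[0,\infty)$ with $K=6$, and $R\le C\delta^2\ep^2$. After decreasing $\delta_1$ we can apply Proposition \ref{stab} for all $\ep\le1$.
\end{proof}

\begin{Rem}\rm
(a) Proposition \ref{stab} gives the same global conclusion, for small $\ep$, for any large solution of \eqref{P} that satisfies \eqref{K} on $[0,\infty)$ and has $R=O(\ep^2)$.

(b) Smoothness of $(\psi,\mA)$ is used only to justify the computations. The data may oscillate on arbitrarily short scales, and they may vanish at some points.

(c) We do not prove that $\psi$ has no zeros. What we obtain is that its covariant average at the scale $\ep$ has none (Appendix \ref{AppA}). For the data \eqref{data}, the set where $|\psi|$ is small also has a volume far below the volume $\ep^3$ of a single vortex core.
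\end{Rem}

\section{Optimality of the Estimates}

\subsection{The rate}\

\begin{Prop}\label{rate}
Let $A$ be a regular solution of \eqref{P} on $[0,T]$. If there are smooth solutions of \eqref{AH} with $\sup_{[0,T]}\mE=o(\ep^4)$ along a sequence $\ep\to0$, then $\Box f\equiv0$.
\end{Prop}

\begin{proof}
The scalar product of the first equation of \eqref{rel} with $w$ gives
$$
\ep^2f\,\Box f=\rho^2\eta(1+\eta)-r\eta-\frac{\ep^2}2\p^\mu(\rho\,\p_\mu\eta)+\rho\la\nabla^\mu w,\nabla_\mu w\ra-2J\cdot j .
$$
Against a fixed test function the right side is $O(\sup(y+y^2))=o(\ep^2)$.
\end{proof}

\subsection{Escape from the barrier}\

Let $0<k<1$ and $\rho_0=1-k^2$. At the scale $\ep$, near a point where $A=k\,dx^1$, system \eqref{rel} reduces to
\begin{equation}\label{model}
\Box w-2ik\,\p_1w=\rho_0\eta w,\qquad \eta=|w|^2-1,
\end{equation}
in the variables $(\tau,z)\in[0,\infty)\times\R^3$. We write $z=(z_1,z')$ and take the data
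\begin{equation}\label{modeldata}
w(0)=w_0,\qquad \p_\tau w(0)=0,\qquad w_0-1\in C_c^\infty(\R^3).
\end{equation}
The function $u=\sqrt{\rho_0}\,e^{-ikz_1}w$ solves $\Box u=(|u|^2-1)u$, so $w$ is global and smooth by (E1). Set
$$
\begin{gathered}
\ell(w)=\tfrac12|\p_1w|^2+\tfrac14\rho_0\eta^2-k\la iw,\p_1w\ra,\\
\mathcal H(w_0)=\int_{\R^3}\Big\{\tfrac12|\p_{z'}w_0|^2+\ell(w_0)\Big\}dz,\qquad
Y(\tau)=\int_{\R^3}\big(|\p w|^2+\eta^2\big)dz .
\end{gathered}
$$

\begin{Lem}\label{escape}
If $\mathcal H(w_0)<0$, then $\sup_{\tau\ge0}Y(\tau)=\infty$.
\end{Lem}

\begin{proof}
\emph{Step 1. A monotone quantity.} Choose $R_0$ such that $w_0=1$ for $|z|\ge R_0$. Then $w=1$ for $|z|\ge R_0+\tau$. Let $s_0>2R_0$, and define $s$ by
$$s^2=(\tau+s_0)^2-|z'|^2 .$$
In the region $s\ge s_0$ we have $\tau\ge0$, and the metric is $-ds^2+s^2g_{\mathbb H}+dz_1^2$, where $g_{\mathbb H}$ is the metric of the hyperbolic plane $\mathbb H$. On the support of $w-1$ we have $\tau+s_0-|z'|\ge s_0-R_0$. Hence
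\begin{equation}\label{support}
\tau+s_0\le s^2/(s_0-R_0)
\end{equation}
there. So $w-1$ has compact support on each level set of $s$, locally uniformly in $s$.

Equation \eqref{model} now reads
$$
\p_s^2w+\frac2s\p_sw=\frac1{s^2}\Delta_{\mathbb H}w+\p_1^2w-2ik\,\p_1w-\rho_0\eta w .
$$
Let $d\mu$ be the area element of $\mathbb H$, and set
$$
h(s)=\int_{\mathbb H\times\R}\Big\{\frac12|\p_sw|^2+\frac1{2s^2}|d_{\mathbb H}w|^2+\ell(w)\Big\}d\mu\,dz_1 .
$$
Integration by parts gives
$$
h'(s)=-\int_{\mathbb H\times\R}\Big\{\frac2s|\p_sw|^2+\frac1{s^3}|d_{\mathbb H}w|^2\Big\}d\mu\,dz_1\le0 .
$$

On the part of $\{s=s_0\}$ that meets the support, \eqref{support} gives $\tau\le2R_0$, hence $|z'|\le3R_0$. As $s_0\to\infty$ this part converges smoothly to a part of $\{\tau=0\}$, and $s_0^2d\mu\to dz'$. Therefore $s_0^2h(s_0)\to\mathcal H(w_0)$. We fix $s_0$ so large that $h(s_0)=-h_0<0$.

\emph{Step 2. Growth of the momentum.} Let
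$$\Phi(\tau,z')=\int_\R\la iw,\p_1w\ra\,dz_1 .$$
All other terms in $h$ are nonnegative, so $k\int_{\mathbb H}|\Phi|\,d\mu\ge h_0$ for every $s\ge s_0$. We multiply by $s^2$ and integrate over $S\le s\le2S$. Since $s^2\,ds\,d\mu=d\tau\,dz'$, inequality \eqref{support} yields
$$
h_0S^3\le\frac{4kS^2}{s_0-R_0}\,\sup_{\tau\ge0}\|\Phi(\tau)\|_{L^1(\R^2)}\qquad\text{for all }S\ge s_0 .
$$
Thus $\|\Phi(\tau)\|_{L^1(\R^2)}$ is unbounded.

\emph{Step 3. The energy controls the momentum.} It remains to prove that
\begin{equation}\label{iso}
\|\Phi(\tau)\|_{L^1(\R^2)}\le C\big(Y(\tau)+Y(\tau)^2\big).
\end{equation}
For $a=2,3$ we have $\p_a\Phi=2\int\la i\p_aw,\p_1w\ra\,dz_1$. Since $\Phi$ has compact support, the Sobolev inequality in the plane gives $\|\Phi\|_{L^2}\le CY$.

Let $e_1(z')=\int(|\p_1w|^2+\eta^2)\,dz_1$. On the line through $z'$ we have $(1-|w|)^2\le e_1$. If $e_1\le1/4$, then $|w|\ge1/2$ on this line, and we can write $w=|w|e^{i\theta}$ with $\int\p_1\theta\,dz_1\in2\pi\mathbb Z$. In that case
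$$
\Big|\Phi-\int\p_1\theta\,dz_1\Big|=\Big|\int\eta\,\p_1\theta\,dz_1\Big|\le2\int|\eta||\p_1w|\,dz_1\le e_1 .
$$
So in all cases $\mathrm{dist}(\Phi,2\pi\mathbb Z)\le4\pi e_1$. Since $|\Phi|\le\mathrm{dist}(\Phi,2\pi\mathbb Z)+\Phi^2$, we obtain \eqref{iso}.
\end{proof}

\begin{Lem}\label{negative}
For every $0<k<1$ there is a datum $w_0$ as in \eqref{modeldata} with $\mathcal H(w_0)<0$. If $k^2>1/3$, it can be chosen with $Y(0)$ arbitrarily small.
\end{Lem}

\begin{proof}
Let $\theta(z_1)$ be smooth, equal to $0$ for $z_1\le0$ and to $2\pi$ for large $z_1$. We choose it to increase so slowly that
$$\int\ell(e^{i\theta})\,dz_1=\frac12\int(\theta')^2\,dz_1-2\pi k<0 .$$
Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $w_0=1+\chi(|z'|-L)(e^{i\theta}-1)$. Then
$$\mathcal H(w_0)=\pi L^2\int\ell(e^{i\theta})\,dz_1+O(L),$$
which is negative for large $L$.

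Now let $k^2>1/3$, that is, $k^2/\rho_0>1/2$. Take a nonzero real $\varphi_0\in C_c^\infty(\R^3)$, and set
$$
\varphi=\varphi_0(z_1/L,z'/L^2),\qquad g=k\,\p_1\varphi/\rho_0,\qquad w_0=1+\alpha(g+i\varphi).
$$
As $\alpha\to0$,
$$
\frac{\mathcal H(w_0)}{\alpha^2}\to\Big(\frac12-\frac{k^2}{\rho_0}\Big)\int(\p_1\varphi)^2dz+\frac12\int\big(|\p_zg|^2+|\p_{z'}\varphi|^2\big)dz .
$$
The first integral is a positive multiple of $L^3$ and the second is $O(L)$. We fix $L$ large and then take $\alpha$ small.
\end{proof}

\subsection{The two thresholds}\

\begin{Thm}\label{ThmC}
Let $A$ be a regular solution of \eqref{P} on $[0,T]$ with $A_0(0,\cdot)=0$. Let $x_0\in\Sigma$ be a point where $k:=|A(0,x_0)|>0$. Then there exist $\Gamma>0$ and, for all small $\ep$, smooth solutions of \eqref{AH} such that
\begin{equation}\label{fail}
\lim_{\ep\to0}\ep^{-3}\mE(0)=\Gamma,\qquad \lim_{\ep\to0}\ \ep^{-3}\sup_{0\le t\le T}\mE(t)=\infty .
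\end{equation}
If $k^2>1/3$, then $\Gamma$ can be taken arbitrarily small.
\end{Thm}

\begin{proof}
Since $A$ is regular, $k<1$. We choose Euclidean coordinates near $x_0$ in which $A(0,x_0)=k\,dx^1$. Let $w_0$ be given by Lemma \ref{negative}, and prescribe
$$
w=w_0\Big(\frac{x-x_0}\ep\Big),\qquad \p_tw=0,\qquad b=0,\qquad \p_tb=0\qquad\text{at }t=0 .
$$
At $t=0$ we have $j_0=J_0=0$ and $B=0$, so the Gauss law in \eqref{rel} holds. By (E1) these data give a smooth solution $(w^\ep,b^\ep)$. After solving a linear wave equation for the gauge function, we may assume that $\p^\mu b^\ep_\mu=0$ with the same data. Clearly
$$
\ep^{-3}\mE(0)\to\Gamma:=\int_{\R^3}\Big\{\rho_0|\p_zw_0|^2+\frac12\rho_0^2(|w_0|^2-1)^2\Big\}dz .
$$
By Lemma \ref{negative}, $\Gamma$ can be made arbitrarily small if $k^2>1/3$.

In the variables $\tau=t/\ep$, $z=(x-x_0)/\ep$ we have $\nabla=\p-ib$, and \eqref{rel} becomes
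$$
\nabla^\mu(\rho\nabla_\mu w)-2iJ^\mu\nabla_\mu w=(\rho^2\eta-r)w,\qquad \Box b=\ep^2(\eta J-\rho j).
$$
This is a semilinear wave system with initial data independent of $\ep$. On compact sets its coefficients depend smoothly on $\ep$, up to $\ep=0$. At $\ep=0$ it has the global smooth solution $(w,0)$, where $w$ solves \eqref{model}--\eqref{modeldata}. By continuous dependence in backward light cones, $(w^\ep,b^\ep)\to(w,0)$ in $C^1$ on compact sets. Hence for every $\tau\ge0$
$$
\liminf_{\ep\to0}\ep^{-3}\mE(\ep\tau)\ge\tfrac12\rho_0^2\,Y(\tau).
$$
Now Lemma \ref{escape} gives \eqref{fail}.
\end{proof}

\begin{Rem}\rm
On $\T^3$, let $A=a(t)\,dx^1$, where
$$a''+(1-a^2)a=0,\qquad a(0)=k\in(0,1),\qquad a'(0)=0 .$$
This is a time-periodic regular solution of \eqref{P} with amplitude $k$, the homogeneous oscillation of a massive vector field. If $k^2<1/3$, then \eqref{main} holds on every bounded time interval for some $c>0$. It does not hold for every $c$, so $\ep^3$ cannot be replaced by a quantity of larger order. If $k^2>1/3$, then \eqref{main} holds for no $c>0$.

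Theorem \ref{ThmC} concerns the scale $\ep^3$; we do not show that $\mE$ grows to order one. The borderline case $\sup A\cdot A=1/3$ is not treated.
\end{Rem}

\appendix

\section{Proof of Lemma \ref{gauge}}\label{AppA}

We suppress the variable $t$, and we set $\gamma=\ep^{-3/2}y\le c_0\le1$. For $z\in\R^3$ with $|z|<1$, define
$$
\begin{gathered}
E(x,z)=\exp\Big(-i\int_0^1z^kb_k(x+s\ep z)\,ds\Big),\qquad W(x,z)=E(x,z)\,w(x+\ep z),\\
\zeta(x)=\frac3{4\pi}\int_{|z|<1}W(x,z)\,dz .
\end{gathered}
$$
Thus $W$ is the parallel transport of $w(x+\ep z)$ to the point $x$. The function $\zeta$ is smooth in $(t,x)$, and it transforms like $w$ under a change of gauge. With $x'=x+\ep z$, direct differentiation gives
\begin{align}
\nabla_\mu W&=E\Big\{(\nabla_\mu w)(x')+i\ep\,w(x')\int_0^1z^kB_{k\mu}(x+s\ep z)\,ds\Big\},\label{Wx}\\
\frac{\p W}{\p z^l}&=E\Big\{(\nabla_lw)(x')+i\ep\,w(x')\int_0^1s\,z^kB_{kl}(x+s\ep z)\,ds\Big\}.\label{Wz}
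\end{align}
In \eqref{Wx} the operator $\nabla$ acts in $(t,x)$, and $\mu=0$ is allowed.

By the Cauchy--Schwarz inequality, for every $x$,
\begin{equation}\label{ball}
\int_{|z|<1}\big(|\eta|+|\nabla w|\big)(x')\,dz\le C\gamma,\qquad \int_{|z|<1}|w(x')|^2dz\le C .
\end{equation}

\emph{Step 1. The average does not vanish.} The norm of $z\mapsto B(x+s\ep z)$ in $L^2(\{|z|<1\})$ is at most $s^{-3/2}\gamma$. Since $\int_0^1s^{-1/2}ds<\infty$, formulas \eqref{Wz} and \eqref{ball} give
$$\int_{|z|<1}|\p_zW|\,dz\le C\gamma .$$
By the Poincar\'e inequality, $\int_{|z|<1}|W-\zeta|\,dz\le C\gamma$. Also $\big||W|-1\big|\le|\eta(x')|$. Hence $\big||\zeta|-1\big|\le C\gamma$ everywhere. We fix $c_0$ so that $|\zeta|\ge1/2$.

\emph{Step 2. Estimates in $L^2$.} When \eqref{Wz} is contracted with $z^l$, the curvature term drops out. Since $W(x,0)=w(x)$, we get
$$
|W(x,z)-w(x)|\le\int_0^1|\nabla w|(x+s\ep z)\,ds .
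$$
By Minkowski's inequality, $\|\zeta-w\|_2\le y$.

Next, \eqref{Wx}, the Cauchy--Schwarz inequality in $z$ and \eqref{ball} give
$$
|\nabla\zeta(x)|^2\le C\int_{|z|<1}\Big\{|\nabla w|^2(x+\ep z)+\ep^2\int_0^1|B|^2(x+s\ep z)\,ds\Big\}dz .
$$
Integrating in $x$, we obtain $\|\nabla\zeta\|_2\le Cy$.

\emph{Step 3. The gauge.} We apply the gauge transformation $e^{i\chi}=\bar\zeta/|\zeta|$. In the new gauge $\zeta$ is real and $\zeta\ge1/2$. Since $\nabla\zeta=\ep\,d\zeta-ib\zeta$, we have $|b|\le2|\nabla\zeta|$. This is the first estimate in \eqref{gaugeest}.

For the second, note that $|w-1|\le u_1+u_2$, where $u_1=|w-\zeta|$ and $u_2=|\zeta-1|$. We have $\|u_1\|_2\le y$. Since $u_2\le u_1+\big||w|-1\big|$, we also have $\|u_2\|_2\le2y$. By the diamagnetic inequality,
$$\ep\big(|\p u_1|+|\p u_2|\big)\le|\nabla w|+2|\nabla\zeta| .$$
So $\|u_n\|_{H^1}\le Cy/\ep$ for $n=1,2$. The Gagliardo--Nirenberg inequality now gives
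$$
\|u_n\|_4^2\le C\|u_n\|_2^{1/2}\|u_n\|_{H^1}^{3/2}\le C\ep^{-3/2}y^2 .
$$
This completes the proof. \qed

\section{Proof of Propositions \ref{local} and \ref{decay}}\label{AppB}

\begin{proof}[\bf Proof of Proposition \ref{local}]\

\emph{Step 1. Symmetrization.} Set
$$\mathsf S^{\mu\alpha\beta}=X^\mu G^{\alpha\beta}-G^{\mu\alpha}X^\beta-G^{\mu\beta}X^\alpha .$$
Treating $A$ and $F$ as independent unknowns, we consider the system
\begin{equation}\label{sym}
\mathsf S^{\mu\alpha\beta}\p_\mu A_\beta=G^{\alpha\beta}X^\mu F_{\mu\beta},\qquad
\p^\mu F_{\mu k}=J_k,\qquad (dF)_{0jk}=0 .
\end{equation}
The matrices $\mathsf S^\mu$ are symmetric in $\alpha,\beta$, and
$$
\mathsf S^{0\alpha\beta}P_\alpha P_\beta=G(\hat P,\hat P)-G^{00}P(X)^2 .
$$
This is positive definite by Lemma \ref{acoustic}. The last two equations in \eqref{sym} are the evolution equations of Maxwell's system. So \eqref{sym} is symmetric hyperbolic on the set $\{A\cdot A<1/3\}$, and (E2) applies.

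\emph{Step 2. The constraints.} Let $\Omega=dA-F$. Since $\p^\mu J_\mu=G^{\mu\nu}\p_\mu A_\nu$, the first equation in \eqref{sym} says that
$$
G^{\alpha\beta}X^\mu\Omega_{\mu\beta}=X^\alpha\,\p^\mu J_\mu .
$$
In particular, every subcritical solution of \eqref{P} solves \eqref{sym}. This proves uniqueness.

Conversely, for $\alpha=0$ the left side equals $G^{00}X^\beta X^\mu\Omega_{\mu\beta}=0$. Hence $\p^\mu J_\mu=0$, and then $i_X\Omega=0$. The last equation of \eqref{sym} and the constraints \eqref{constraints} give $dF=0$, so $d\Omega=0$. Therefore the Lie derivative of $\Omega$ along $X$ vanishes. At $t=0$ we have $\Omega_{jk}=0$ and $i_X\Omega=0$, so $\Omega=0$ there. Hence $\Omega\equiv0$.

Finally, the one-form $\p^\mu F_{\mu\nu}-J_\nu$ has zero divergence and zero spatial components. Its time component is therefore constant in $t$, and it vanishes by \eqref{constraints}. So $A$ solves \eqref{P}.
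\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{decay}]\

We follow the scheme of Klainerman and Ponce \cite{KP}. Set
$$
N(t)=\sup_{0\le s\le t}\Big\{\|U(s)\|_{H^9}+(1+s)^{3/2}\|U(s)\|_{W^{3,\infty}}\Big\},
$$
and assume that $N(t)$ is below a small absolute constant.

\emph{Step 1. Energy.} System \eqref{sym} has the form $\mathsf M^\mu(A)\p_\mu U=\mathsf KU+\mathsf N(U)$, where
$$\mathsf M^0(0)=I,\qquad \mathsf M^\mu(A)-\mathsf M^\mu(0)=O(|A|^2),\qquad \mathsf N(U)=O(|U|^3).$$
The term $\mathsf KU$ contributes $F_{0k}$ to $\p_tA_k$ and $-A_k$ to $\p_tF_{0k}$, so $\mathsf K$ is skew-symmetric. The standard commutator estimates therefore give
$$
\frac d{dt}\sum_{|\beta|\le9}\int\big(\p_x^\beta U\big)^{\!\top}\mathsf M^0\,\p_x^\beta U\,dx\le C\|U\|_{W^{1,\infty}}^2\|U\|_{H^9}^2 .
$$
Hence $\|U(t)\|_{H^9}\le C\delta$.

\emph{Step 2. Decay.} By \eqref{P} and \eqref{G},
$$
\Box A_\nu-A_\nu=\p_\nu\big(2\rho^{-1}A^\alpha A^\beta\p_\alpha A_\beta\big)-(A\cdot A)A_\nu=:V_\nu .
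$$
We eliminate the time derivatives in $V$ by means of \eqref{sym}. Each term in a spatial derivative of $V$ of order at most $7$ is then a smooth function of $U$ times a product of at least three factors $\p_x^\beta U$, of total order at most $9$. All factors except the two highest have order at most $3$. So
$$
\|V\|_{W^{7,1}}\le C\|U\|_{W^{3,\infty}}\|U\|_{H^9}^2 .
$$
We apply (E3) and Duhamel's formula to the spatial derivatives of $A$ of order at most $3$. Since $F=dA$, this gives
$$
\begin{aligned}
\|U(t)\|_{W^{3,\infty}}&\le C\delta(1+t)^{-3/2}+CN(t)^3\int_0^t(1+t-s)^{-3/2}(1+s)^{-3/2}ds\\
&\le C\big(\delta+N(t)^3\big)(1+t)^{-3/2}.
\end{aligned}
$$
Thus $N\le C\delta+CN^3$. For small $\delta_0$, a continuity argument gives $N\le C\delta$ on $[0,T^*)$, and then $T^*=\infty$ by Proposition \ref{local}.

\emph{Step 3. The residual.} The first estimate in \eqref{decayest} follows from \eqref{sym} and the bound on $N$. Since $f=1+O(|A|^2)$, every term of $f\,\Box f$ and of $\p(f\,\Box f)$ is at least quadratic in $A$ and its derivatives, and has total order at most $3$. Eliminating the time derivatives again, we find
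$$
\|r\|_2+\|\p r\|_2\le C\ep^2\|U\|_{W^{1,\infty}}\|U\|_{H^3}.
$$
This gives the second estimate.
\end{proof}

\section{Notations}

\begin{center}
\begin{tabular}{ll}
$G$ & \eqref{G}\\
$\rho,\ f,\ J,\ r$ & \eqref{frJ}\\
$X,\ \hat P$ & \eqref{X}\\
$w,\ b,\ \nabla,\ B,\ \eta,\ j$ & \eqref{relvar}\\
$\mE,\ y$ & \eqref{E}, \eqref{y}\\
$\omega,\ p,\ \sigma$ & \eqref{omega}, \eqref{p}\\
$K,\ R$ & Proposition \ref{stab}\\
$\ell,\ \mathcal H,\ Y$ & after \eqref{modeldata}
\end{tabular}
\end{center}

\end{document}
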